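\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist}
\usepackage{xspace}
\usepackage[margin=2.8cm]{geometry}
\usepackage[unicode]{hyperref}

\newcommand{\Drawer}{\textsc{Drawer}\xspace}
\newcommand{\Painter}{\textsc{Painter}\xspace}
\newcommand{\FF}{\textsc{FirstFit}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dig}{\operatorname{dig}}
\newcommand{\boldsection}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\algobox}[1]{\medskip\noindent\fbox{\parbox{0.97\textwidth}{\small #1}}\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

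\title{Online Chromatic Number is PSPACE-Hard\\ to Approximate within $n^{1-\eps}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{online chromatic number} of a graph is the number of colors needed when the graph is
known in advance, its vertices arrive in an adversarial order, and the algorithm sees only the
edges among the vertices that have arrived. B\"ohm and Vesel\'y showed that computing it exactly
is PSPACE-complete. We prove that for every $\eps>0$ it is PSPACE-hard even to distinguish
$n$-vertex graphs with online chromatic number at most $n^{\eps}$ from those with online chromatic
number at least $n^{1-\eps}$. This gives the optimal exponent for the hardness of approximation.
The reduction is deterministic and uses no precoloring, and the result also holds for the
randomized online chromatic number.
\end{abstract}

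\section{Introduction}\label{sec:intro}

Online coloring of a known graph $G$ is a game between two players, \Drawer and \Painter.
In each round \Drawer presents a new vertex of $G$ and shows which of the earlier vertices are its
neighbors. \Painter answers with a color that none of these neighbors has. \Painter has a copy of
$G$ and unlimited computational power, but is never told which vertex of the copy was presented.

\begin{definition}
The \emph{online chromatic number} $\chi^O(G)$ is the least $c$ such that a deterministic \Painter
can color $G$ with at most $c$ colors in every order of the vertices. The \emph{randomized online
chromatic number} $\chi^R(G)$ is the least $c$ such that a randomized \Painter can use at most $c$
colors in expectation in every fixed order.
\end{definition}

For a graph with $n$ vertices we have $\chi(G)\le\chi^R(G)\le\chi^O(G)\le n$.
B\"ohm and Vesel\'y~\cite{BV} proved that it is PSPACE-complete to decide, given $G$ and $c$,
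whether $\chi^O(G)\le c$. Their reduction separates $c$ colors from $c+1$. It leaves open whether
$\chi^O$ can be estimated within a constant factor, say, in polynomial time or with an NP oracle.
We show that even a very rough estimate is as hard to obtain as the exact value.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a deterministic polynomial-time algorithm that turns a fully
quantified Boolean formula $Q$ into an $n$-vertex graph $G$, together with a proper coloring of
$G$ by at most $n^\eps$ colors, such that
\begin{compactitem}
\item if $Q$ is true, then $\chi^O(G)\ge\chi^R(G)\ge n^{1-\eps}$;
\item if $Q$ is false, then $\chi^R(G)\le\chi^O(G)\le n^{\eps}$.
\end{compactitem}
Consequently, for every $\eps>0$ it is PSPACE-hard to approximate $\chi^O$, and also $\chi^R$,
within a factor of $n^{1-\eps}$.
\end{theorem}

A factor of $n$ is trivial to achieve, so the exponent cannot be improved. Since the graphs come
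with a good offline coloring, the hardness is due only to \Painter's lack of information.

\boldsection{Example.}
The following variant of a construction of Halld\'orsson~\cite{Hal} is our starting point.
Order the $K=k^t$ words $s\in[k]^t$ and call them \emph{slots}. The vertices are the pairs $(s,b)$,
where $b\in[t]$ is a \emph{coin}. For $s<s'$, join $(s,b)$ to $(s',b')$ if $s$ and $s'$ differ in
the $b$-th digit. Coloring $(s,b)$ by $b$ and the $b$-th digit of $s$ is proper and uses $tk$
colors.

Now let \Drawer go through the slots in order and present one random vertex from each.
The coin of a vertex is invisible when it arrives, and it makes the vertex adjacent to any given
later slot with probability at least $1/t$. Hence \Painter is unlikely to use any color more than
$O(t\log K)$ times. Roughly speaking, $K^{1/t}$ colors suffice if \Painter can foresee the coins,
and $K$ colors are needed otherwise. In our graphs, \Painter can foresee almost all coins exactly
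when $Q$ is false.

\boldsection{History.}
The online chromatic number goes back to Gy\'arf\'as and Lehel~\cite{GL}. Graphs with
$\chi^O\le3$ and their recognition were studied by Gy\'arf\'as, Kir\'aly and Lehel~\cite{GKL}.
Halld\'orsson and Szegedy~\cite{HS} proved a lower bound of $\Omega(n/\log^2n)$ on the competitive
ratio of online coloring, and Halld\'orsson~\cite{Hal} extended it to known graphs. Recently,
Faghfoor Maghrebi~\cite{Mag} found $3$-colorable graphs with $\chi^O\ge n^{1/O(\log^*n)}$.

Kudahl~\cite{Kud} proved that the decision problem is PSPACE-complete if a part of the graph is
precolored, and conjectured that the precoloring is unnecessary. The theorem of B\"ohm and
Vesel\'y confirmed this. We know of no earlier result that rules out a constant-factor
approximation of $\chi^O$.

\boldsection{Related work.}
The ordinary chromatic number is NP-hard to approximate within $n^{1-\eps}$, by the work of Feige
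and Kilian~\cite{FK} and Zuckerman~\cite{Zuc}. This does not directly give even NP-hardness for
$\chi^O$, because a small chromatic number does not imply a small online chromatic number.
Condon, Feigenbaum, Lund and Shor~\cite{CFLS} proved PSPACE-hardness of approximation for several
other games. Fuchs, Gr\"une and Jan{\ss}en~\cite{FGJ} proved PSPACE-completeness of exact online
problems, such as vertex cover, in which the algorithm has an unlabeled copy of the graph.

\boldsection{Proof outline.}
With $n^\eps$ colors to spare, neither player can be forced to follow the formula move by move.
In Section~\ref{sec:formula} we therefore replace $Q$ by a long interactive proof with $K$ coins.
If $Q$ is true, the prover can respond to all coin sequences. If $Q$ is false, then every accepted
transcript contains only a few unpredictable coins, even if the prover picks the coins. We then
encode transcripts so that they can be checked by local tests.

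Section~\ref{sec:hash} constructs a hash function which decides which of the potential edges are
present. It takes over the role that precolored vertices have in~\cite{Kud,BV}.

In Section~\ref{sec:graph} we nest $r$ levels of the example above. Every vertex carries a coin
and answers to a few tests, but only for one level. Thus the cost of the tests is paid once, while
the gap is raised to the power $r$. If $Q$ is true, \Drawer wins by choosing the coins at random
and answering honestly.

In Section~\ref{sec:recognize} we show how \Painter can locate almost all relevant vertices in
$G$. Section~\ref{sec:painter} completes \Painter's strategy for a false formula. \Painter has a
family of palettes, and \Drawer can spoil a palette only by answering the corresponding test.
Inconsistent answers give themselves away. So to spoil many palettes, \Drawer has to commit to an
accepted transcript, and then \Painter can forecast the coins.

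\medskip
\Painter will use the algorithm \FF, which gives each vertex the least color missing from its
earlier neighbors. By a theorem of Irani~\cite{Ira}, \FF needs $O(d\log n)$ colors on an $n$-vertex
graph in which every vertex set $S$ spans at most $d|S|$ edges. Logarithms are binary, and
$[j]=\{1,\dots,j\}$.

\section{Encoding the formula}\label{sec:formula}

Let $Q$ be a fully quantified 3-CNF formula with $m$ variables and at most $m$ clauses. By padding
we may assume that $m$ is large. Fix $0<\eps<1$ and put $t=\lceil4/\eps\rceil$. Let $k$ be the
least power of two with $k\ge m^3$, let $r$ be a constant chosen below, and put
\[
K=k^t,\qquad q=k^r,\qquad T=K^r=q^t .
\]
We call a quantity \emph{small} if it is at most $K^c$ for all large $m$, where $c$ may depend on
$t$ but \emph{not on $r$}. The threshold for $m$ may depend on both. For instance, $r$ and
$(\log T)^r$ are at most $K$ for large $m$. Only finitely many small quantities occur in the proof,
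and we choose $r$ so that all of them are at most $q=K^{r/t}$. Nothing else in this section
depends on $r$.

\subsection{Transcripts}

A \emph{history} with $s$ coins, $0\le s\le K$, is a sequence
$\omega=(M_0,\beta_1,M_1,\dots,\beta_s,M_s)$. Here $\beta_j\in[t]$ are the \emph{coins} and the
\emph{messages} $M_j$ are bit strings of a fixed length. A \emph{transcript} $W$ is a history with
$K$ coins, and $W_s$ denotes its initial history with $s$ coins.

\begin{lemma}\label{l:protocol}
There are a small message length and a polynomial-time recognizable set of \emph{valid} histories,
closed under taking initial histories, with the following properties.
\begin{compactenum}[(a)]
\item If $Q$ is true, then each $M_s$ can be chosen as a function of $\beta_1,\dots,\beta_s$ so
that every sequence of coins yields a valid transcript.
\item If $Q$ is false, then every valid history $\omega$ has a \emph{forecast} $F(\omega)\in[t]^K$
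that starts with the coins of $\omega$. For every valid transcript $W$ there are only
$O(m^2\log K)$ distinct forecasts among $F(W_0),\dots,F(W_K)$.
\end{compactenum}
\end{lemma}

\begin{proof}
We combine the arithmetization from the proof of $\mathrm{IP}=\mathrm{PSPACE}$~\cite{Sha,She} with
the standard method of merging claims along a curve~\cite{ALMSS}.
Let $\F$ be an explicit finite field with at least $t^{K+1}$ elements, each written with $O(K)$
bits. Represent the coin strings of length at most $K$ by distinct elements of $\F$, and let
$\theta_s$ represent $\beta_1\dots\beta_s$. Also fix distinct elements $e_{i,b}\in\F$ for
$0\le i\le K$ and $b\in\{0,1\}$.

Let $P_0\colon\F^m\to\F$ be the usual polynomial of degree at most $3m$ that agrees with the
3-CNF formula on $\{0,1\}^m$. Process the quantifiers from the innermost one. For each quantifier,
first linearize each of the $m$ variables in turn and then eliminate the quantified variable.
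If $P^0,P^1$ denote $P$ with a variable $y_i$ set to $0$ and $1$, these steps replace $P$ by
$(1-y_i)P^0+y_iP^1$ for a linearization, by $P^0P^1$ for $\forall$, and by $1-(1-P^0)(1-P^1)$ for
$\exists$. We obtain polynomials $P_0,\dots,P_w$ of degree at most $3m$, where $w=m(m+1)$, and
$P_w$ is a constant equal to the truth value of $Q$. For all $y\in\F^m$,
\[
P_j(y)=O_j\bigl(y,\,P_{j-1}(y^{j,0}),\,P_{j-1}(y^{j,1})\bigr),
\]
where $O_j$ is the operation of step $j$, and $y^{j,b}$ is $y$ with the variable of step $j$ set
to $b$.

The first $s$ coins determine curves $\gamma_{j,s}\colon\F\to\F^m$ as follows. Let
$\gamma_{w,s}=0$. For $j=w,\dots,1$, let $\gamma_{j-1,s}$ be the curve of degree at most $2s+1$ with
\[
\gamma_{j-1,s}(e_{i,b})=\bigl(\gamma_{j,i}(\theta_s)\bigr)^{j,b}
\qquad\text{for all } 0\le i\le s,\ b\in\{0,1\}.
\]
The message $M_s$ consists of univariate polynomials $\tilde P_{0,s},\dots,\tilde P_{w,s}$ of degree
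at most $\Delta=3m(2K+1)$. A history is valid if each of its messages $M_s$ satisfies
$\tilde P_{w,s}=1$, $\tilde P_{0,s}=P_0\circ\gamma_{0,s}$, and
\begin{equation}\label{eq:check}
\tilde P_{j,i}(\theta_s)=
O_j\bigl(\gamma_{j,i}(\theta_s),\,\tilde P_{j-1,s}(e_{i,0}),\,\tilde P_{j-1,s}(e_{i,1})\bigr)
\qquad\text{for all } j\in[w],\ 0\le i\le s.
\end{equation}
If $Q$ is true, the choice $\tilde P_{j,s}=P_j\circ\gamma_{j,s}$ proves (a).

Let $Q$ be false and let $\omega$ be a valid history with $s$ coins. Call $(j,i)$, with $i\le s$, a
\emph{lie} if $\tilde P_{j,i}\ne P_j\circ\gamma_{j,i}$. The pair $(w,0)$ is a lie. Let $(j,i)$ be
the lexicographically least lie; then $j\ge1$. Let $R$ be the set of coin strings represented by
roots of $\tilde P_{j,i}-P_j\circ\gamma_{j,i}$, so that $|R|\le\Delta$. Since $(j-1,s)$ is not a
lie, \eqref{eq:check} shows that $\beta_1\dots\beta_s\in R$. The \emph{weight} of a coin string is
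the number of members of $R$ that start with it. Define $F(\omega)$ by extending
$\beta_1\dots\beta_s$ one coin at a time, always taking the least coin that maximizes the weight.

Along a valid transcript, the least lie can change only by a decrease of $j$, so it takes at most
$w$ values. While it stays the same, the forecast changes only when the next coin differs from the
predicted one. This at least halves the weight of the current coin string, and that weight stays
positive. Hence there are at most $w(1+\log\Delta)$ forecasts.
\end{proof}

Let $\Lambda=O(m^2\log K)$ be the bound in (b) plus one. For large $m$ we have $t\Lambda\le k$.

\subsection{Tests}

We use PCPs of proximity in the following form.

\begin{theorem}[\cite{BGHSV,DR}]\label{t:pcpp}
For every $\delta>0$, a Boolean circuit $C$ of size $N$ can be turned in polynomial time into a
verifier that uses $O(\log N)$ random bits and nonadaptively reads $O(1)$ bits of an input $x$ and
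of a proof of length $N^{O(1)}$. If $C(x)=1$, some proof is always accepted. If $x$ differs from
every input accepted by $C$ in more than a $\delta$ fraction of positions, every proof is accepted
with probability at most $1/2$.
\end{theorem}

Repetition along an expander walk~\cite{AKS} lowers $1/2$ to $2^{-j}$, with $O(j)$ queries and
$O(\log N+j)$ random bits. The next lemma follows the relaxed local decoding of~\cite{BGHSV}.

\begin{lemma}\label{l:tests}
There are a small set $\Sigma$, a set of \emph{types} of small size $Z\ge K^2$, and a function
$\dig(\omega,z)\in[t]\times\Sigma$ of a history $\omega$ with at least one coin and a type $z$,
whose first component is the last coin of $\omega$. Further, one can construct in polynomial time
a set of Boolean variables and, for each $s\in[K]$, type $z$ and $(b,p)\in[t]\times\Sigma$, a
\emph{test} $(s,z,b,p)$ that reads $O(\log K)$ variables. They have the following properties.
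\begin{compactenum}[(a)]
\item If $\omega\ne\omega'$ have the same number of coins, then $\dig(\omega,z)=\dig(\omega',z)$
for at most $Z/K^2$ types $z$.
\item For every valid transcript $W$, some assignment passes the test $(s,z,\dig(W_s,z))$ for all
$s$ and $z$.
\item For every assignment $\alpha$ there is a transcript $W$ such that, for each $s$, all but at
most $Z/K^2$ types $z$ satisfy the following: if $\alpha$ passes a test $(s,z,b,p)$, then $W$ is
valid and $(b,p)=\dig(W_s,z)$.
\end{compactenum}
\end{lemma}

\begin{proof}
Let $N$ be the number of bits in a transcript, and let $\Sigma$ be a field of size between $K^2N$
and $2K^2N$. Regard the bits of a history $\omega$ as the coefficients of a polynomial over
$\Sigma$, and write $\omega(y)$ for its value at $y$. Fix an explicit binary linear code for
transcripts, of length $O(N)$ and constant relative distance $3\delta$.

For each $s\in[K]$, $b\in[t]$ and $y,p\in\Sigma$, take a circuit that accepts exactly the encodings
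of the valid transcripts $W$ with $s$-th coin $b$ and $W_s(y)=p$. Let $V_{s,y,b,p}$ be its verifier
for the parameter $\delta$, with error at most $1/(t|\Sigma|K^2)$. Each verifier reads $O(\log K)$
bits, and we may assume that all of them use the same number $O(\log K)$ of random bits.

The variables are the bits of one common input and of a separate proof for each verifier.
A type is a pair $z=(y,\xi)$, where $y\in\Sigma$ and $\xi$ is a random string for the verifiers.
The test $(s,z,b,p)$ runs $V_{s,y,b,p}$ with $\xi$. The second component of $\dig(\omega,z)$ is
$\omega(y)$.

Properties (a) and (b) are immediate. For (c), let $W$ be a transcript whose encoding is closest to
the common input under $\alpha$. All other encodings are at relative distance more than $\delta$
from this input. So each verifier whose circuit rejects the encoding of $W$ accepts with
probability at most $1/(t|\Sigma|K^2)$. For fixed $s$ and $y$, a union bound over $(b,p)$ finishes
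the proof.
\end{proof}

\section{Construction of the hash function}\label{sec:hash}

We need an explicit symmetric matrix in which no large submatrix occurs twice.

\begin{lemma}\label{l:hash}
Fix $\delta>0$, let $\ell$ be large, and let $\V$ be a set of at most $8\ell$ values, one of which
is $0$. There is a symmetric function $\Phi\colon\{0,1\}^\ell\times\{0,1\}^\ell\to\V$, computable
in time polynomial in $\ell$ and equal to $0$ on the diagonal, with the following property.

Let $A,B\subseteq\{0,1\}^\ell$ be disjoint sets of size at least $2^{\delta\ell}$. Let
$x\mapsto\bar x$ be a map from $A\cup B$ to $\{0,1\}^\ell$ that is injective on each of the two sets
and has no fixed point in at least one of them. Then for every $\nu\in\V$ there are $x\in A$ and
$y\in B$ with $\Phi(x,y)=\nu$ and $\Phi(\bar x,\bar y)=0$.
\end{lemma}

This is close to what the non-malleable two-source extractors of Li and Zhong~\cite{LZ} provide.
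We also need symmetry, so we give a direct proof. It combines Bourgain's~\cite{Bou} method of
bounding character sums through sums of independent copies, the advice technique of Chattopadhyay,
Goyal and Li~\cite{CGL}, a majority vote as in~\cite{LZ}, and the following condenser. Only the
statement of Lemma~\ref{l:hash} is used in later sections.

\begin{theorem}[Raz~\cite{Raz}; see also~\cite{Zuc}]\label{t:condenser}
For every $\delta>0$ there are a constant $\kappa$ and polynomial-time maps
$C_1,\dots,C_\kappa\colon\{0,1\}^\ell\to\{0,1\}^\lambda$, with $\lambda=\Omega(\ell)$, such that
the following holds for large $\ell$. If $x$ is uniform on a set of size at least $2^{\delta\ell}$
and $c$ is uniform in $[\kappa]$, then $C_c(x)$ is within statistical distance $0.01$ of a
distribution in which every string has probability at most $2^{-0.9\lambda}$.
\end{theorem}

\boldsection{Construction of $\Phi$.}
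Apply Theorem~\ref{t:condenser} with $\delta/2$ and regard the outputs as elements of
$\F_{2^\lambda}$. Let $\mu=\lceil\log 8\ell\rceil$ and fix a surjective $\F_2$-linear map
$\pi\colon\F_{2^\lambda}\to\F_2^\mu$. For $e\ge1$, let $c\in[\kappa]$ be congruent to $e$ modulo
$\kappa$, and define the \emph{row}
\[
R_e(x,y)=\pi\Bigl(\sum_{j=1}^{10^e}\bigl(C_c(x)\,C_c(y)\bigr)^{2j-1}\Bigr).
\]
\emph{Stage} $\tau$ consists of the rows $(\tau-1)\kappa+1,\dots,\tau\kappa$. Its output
$\sigma_\tau(x,y)$ is the value taken by more than half of these rows, or zero if there is none.
We read bit strings as nonnegative integers when convenient.

Let $\eta_0(x,y)=(x+y,\,x^3+y^3)$, computed in $\F_{2^\ell}$ and written with $2\ell$ bits.
For $\tau=1,2,3$, reduce $\sigma_\tau(x,y)$ modulo the length of $\eta_{\tau-1}$ to get a position
in $\eta_{\tau-1}(x,y)$. The string $\eta_\tau(x,y)$ consists of this position and the bit found
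there. Then $\eta_3$ has $\log\log\log\ell+O(1)$ bits, so as an integer it is $O(\log\log\ell)$.

For $x\ne y$, let $\Phi(x,y)$ be the image of $\sigma_{4+\eta_3(x,y)}(x,y)$ under a fixed
surjection $\F_2^\mu\to\V$. This function is symmetric. Every row that it uses has
$10^e\le(\log\ell)^{O(1)}$, so it is computable in polynomial time.

\begin{proof}[Proof of Lemma~\ref{l:hash}]
By symmetry, assume that $\bar x\ne x$ on $A$. We first shrink $A$ and $B$. We have
\[
\eta_0(x,y)+\eta_0(\bar x,\bar y)=\eta_0(x,\bar x)+\eta_0(y,\bar y).
\]
For $x\ne\bar x$, the string $\eta_0(x,\bar x)$ determines the sum and the product of $x$ and
$\bar x$, and hence the set $\{x,\bar x\}$. So for each $x$ the displayed string is nonzero for all
but at most two $y$. Thus at some position $j_0$ it has a $1$ for at least a $1/(4\ell)$ fraction
of $A\times B$. These pairs form a union of two product sets. Let $A_1\times B_1$ be the larger one;
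both $A_1$ and $B_1$ have size at least $2^{\delta\ell/2}$.

Call $c\in[\kappa]$ \emph{crowded} at $x\in A_1$ if more than $2^{-0.8\lambda}|A_1|$ elements of
$A_1$ have the same image under $C_c$ as $x$. There are at most $\kappa2^{0.8\lambda}$ such images
in total. By Theorem~\ref{t:condenser}, a random $c$ is crowded at a random $x$ with probability at
most $0.02$. So at least $90\%$ of the elements $x$ have fewer than $\kappa/5$ crowded indices.
The same holds for the elements $\bar x$ of the image of $A_1$. Hence on a subset $A_2$ of size at
least $0.8\cdot4^{-\kappa}|A_1|$, the sets of crowded indices of $x$ and of $\bar x$ are fixed and
have size less than $\kappa/5$. Define $B_2$ in the same way.

From now on $(x,y)$ is uniform in $A_2\times B_2$. A row with index $c$ is \emph{good} for $(x,y)$
if neither $C_c(x)$ nor $C_c(y)$ takes any value with probability more than $2^{-3\lambda/4}$.
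More than half of the rows of each stage are good for $(x,y)$. Likewise, more than half are good
for $(\bar x,\bar y)$.

\begin{claim}\label{c:row}
Let the event $\G$ prescribe the values of some of $R_{e'}(x,y)$ and $R_{e'}(\bar x,\bar y)$ with
$e'<e$, and some bits of $\eta_0(x,y)$ and $\eta_0(\bar x,\bar y)$. If row $e$ is used by $\Phi$ and
is good for $(x,y)$, then for every $\sigma\in\F_2^\mu$,
\[
\bigl|\Pr[\G\text{ and }R_e(x,y)=\sigma]-2^{-\mu}\Pr[\G]\bigr|\le2^{-\sqrt\ell}.
\]
The same holds for $R_e(\bar x,\bar y)$ if the row is good for $(\bar x,\bar y)$.
\end{claim}

\begin{proof}
The two statements have the same proof. Expand the indicator of the event in characters of all
the prescribed bits. The absolute values of the coefficients sum to $1$, and the characters that
are trivial on $R_e(x,y)$ contribute $2^{-\mu}\Pr[\G]$. It suffices to bound the expectation
$\beta$ of any other character.

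Put $w=10^e$, $\xi=C_c(x)$ and $\zeta=C_c(y)$. A nonzero linear form in $R_e(x,y)$ equals
$\operatorname{Tr}\bigl(\gamma\sum_{j\le w}\xi^{2j-1}\zeta^{2j-1}\bigr)$ for some $\gamma\ne0$.
This is the inner product of two vectors in $\F_2^{w\lambda}$, which are invertible linear images
of $(\xi,\xi^3,\dots,\xi^{2w-1})$ and $(\zeta,\zeta^3,\dots,\zeta^{2w-1})$. In the same way, the
earlier rows add at most $2w\lambda/9$ coordinates. A sum of bits of the strings $\eta_0$ is a
function of $x$ plus a function of $y$, which adds two coordinates. So
$\beta=\Ex(-1)^{\langle U(x),V(y)\rangle}$ in dimension $N\le5w\lambda/4$.

Let $U^*$ and $V^*$ be sums of $w$ independent copies of $U(x)$ and of $V(y)$, and let $p_U$ and
$p_V$ be their collision probabilities. As $w$ is even, two applications of Jensen's inequality,
followed by the Cauchy--Schwarz inequality and Parseval's identity, give
\[
\beta^{w^2}\le\Ex(-1)^{\langle U^*,V^*\rangle}\le2^{N/2}\sqrt{p_Up_V}.
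\]
In a collision of $U^*$, the odd power sums of $2w$ independent copies of $\xi$ vanish up to
degree $2w-1$. By squaring, all power sums of degrees $1,\dots,2w$ vanish. By the Vandermonde
determinant, each nonzero value occurs an even number of times, and then so does zero. The copies
can thus be split into equal pairs, whence $p_U\le(2w)^w2^{-3\lambda w/4}$. The same bound holds
for $p_V$. Therefore $|\beta|\le(2w)^{1/w}2^{-\lambda/(8w)}\le2^{-\sqrt\ell}$.
\end{proof}

We now build an event by \emph{steering} five stages in increasing order. To steer stage $\tau$
for $(x,y)$ to a value $\sigma$, go through its rows in order. If row $e$ is good for $(x,y)$,
prescribe $R_e(x,y)=\sigma$; otherwise prescribe its most likely value given the event so far.
Then prescribe the most likely value of $R_e(\bar x,\bar y)$. Afterwards $\sigma_\tau(x,y)=\sigma$
on the event, and $\sigma_\tau(\bar x,\bar y)$ is constant on it. Steering for $(\bar x,\bar y)$ is
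symmetric. We make $O(1)$ prescriptions in total. By Claim~\ref{c:row} and induction, each
multiplies the probability by at least $2^{-\mu-1}$, so the probability stays at least
$\ell^{-O(1)}$.

Steer stage $1$ for $(x,y)$ to $j_0$, and prescribe the most likely values of the two bits read by
$\eta_1(x,y)$ and $\eta_1(\bar x,\bar y)$. These two strings are now constant. They are different,
since either their positions differ, or both positions are $j_0$ and the bits differ. Steer stage
$2$ to a position where they differ, which makes the two strings $\eta_2$ constant and different.
Do the same with stage $3$. Now $\eta_3(x,y)$ and $\eta_3(\bar x,\bar y)$ select two fixed distinct
stages. In increasing order, steer the stage selected by $(x,y)$ for $(x,y)$ to a preimage of
$\nu$, and the other stage for $(\bar x,\bar y)$ to a preimage of $0$. Any pair in the resulting
event proves the lemma.
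\end{proof}

\section{Construction of the graph}\label{sec:graph}

A vertex of $G$ consists of an address and a label. In honest play the address determines the
edges to earlier vertices, while the label shows only in the edges to later ones.

\subsection{Addresses}

An \emph{address} is a sequence $a=(a_1,\dots,a_r)\in[K]^r$. The $T$ addresses are ordered
lexicographically. A \emph{node} of level $i\in[r]$ is a sequence $x\in[K]^{i-1}$. Its
\emph{slot} $s\in[K]$ is the set of addresses that start with $x$ followed by $s$. As in the
example, we identify $[K]$ with $[k]^t$ and write $s[b]$ for the $b$-th digit of $s$.

Since $T=q^t$ and $Z\le q$, we may also identify addresses with polynomials of degree less than
$t$ over $\F_q$, and types with distinct elements of $\F_q$. Let $f_z(a)$ be the value of the
polynomial $a$ at $z$; we call $f_z$ the \emph{palette} of type $z$. For $a\ne a'$, the set
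\[
J(a,a')=\{z: f_z(a)=f_z(a')\}
\]
has fewer than $t$ types.

Finally, write addresses as strings of $\ell=\log T$ bits. Let $\Phi$ be the function of
Lemma~\ref{l:hash} for $\delta=1/r$, so that $2^{\delta\ell}=K$, and for
\[
\V=\{0\}\cup\bigl(\{\mathsf P,\mathsf C\}\times[\ell]\times\{0,1\}\bigr).
\]

\begin{observation}\label{o:many}
Let $A$ be a set of at least $dK$ addresses and let $\nu\in\V$. Fewer than $K$ addresses
$a'\notin A$ have fewer than $d$ addresses $a\in A$ with $\Phi(a,a')=\nu$.
\end{observation}

\begin{proof}
Otherwise take $K$ such addresses $a'$ and delete the corresponding addresses $a$ from $A$. At
least $K$ addresses remain, and the value $\nu$ does not occur between the two sets. This
contradicts Lemma~\ref{l:hash}, applied to the map that flips the first bit.
\end{proof}

\subsection{Labels and edges}

A \emph{report} is a tuple $\rho=(i,s,b,J,p)$ with a level $i\in[r]$, a slot number $s\in[K]$, a
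coin $b\in[t]$, a set $J$ of fewer than $t$ types, and a function $p\colon J\to\Sigma$. The
\emph{tests of $\rho$} are $(s,z,b,p(z))$ for $z\in J$. A \emph{label} is a report together with an
assignment that passes all its tests and is defined on exactly the variables they read. The number
$H$ of labels is small.

The vertices of $G$ are all pairs $(a,h)$ of an address and a label whose report has $s=a_i$.
The \emph{node of the vertex} is $(a_1,\dots,a_{i-1})$. As $J$ may be empty, the number $n$ of
vertices satisfies $T\le n\le HT$.

Vertices with the same address are not adjacent. Consider $u=(a,h)$ and $v=(a',h')$ with $a<a'$,
and let $\rho=(i,s,b,J,p)$ be the report of $u$.
\begin{compactitem}
\item The vertex $u$ \emph{points to} $v$ if $a'$ lies in a slot $s'$ of the node of $u$ with
$s[b]\ne s'[b]$, and $J(a,a')=J$. This does not depend on the label of $v$.
\item The vertices \emph{conflict} if they have the same node and their assignments disagree on
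some variable. This is the usual inconsistency relation of~\cite{FGLSS}.
\end{compactitem}
Encode reports injectively by strings of $\ell$ bits starting with $1$, and encode ordered pairs of
labels injectively by strings of $\ell$ bits. We join $u$ and $v$ by an edge if for some $j$
\begin{compactitem}
\item $u$ points to $v$ and $\Phi(a,a')=(\mathsf P,j,\text{the $j$-th bit of }\rho)$, or
\item $u$ and $v$ conflict and $\Phi(a,a')=(\mathsf C,j,\text{the $j$-th bit of }(h,h'))$.
\end{compactitem}
In particular, there is no edge when $\Phi(a,a')=0$. This completes the construction.

\begin{observation}\label{o:offline}
A proper coloring of $G$ with $Hq$ colors can be found in polynomial time.
\end{observation}

\begin{proof}
For each label $h$ fix a type $z$ outside its set $J$, and color $(a,h)$ by $(h,f_z(a))$. Two
vertices of the same color do not conflict. Neither points to the other, since
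$z\in J(a,a')\setminus J$.
\end{proof}

\begin{lemma}\label{l:true}
If $Q$ is true, then $\chi^R(G)\ge T/q$.
\end{lemma}

\begin{proof}
We give a random order on which every deterministic \Painter uses at least $T/q$ colors in
expectation. The lemma then follows by averaging.

For each node, choose $K$ independent uniform coins, one for each slot. Take the transcript $W$ of
Lemma~\ref{l:protocol}(a) for these coins and its assignment from Lemma~\ref{l:tests}(b).
For each address $a$, choose a pair $(i,J)$ uniformly and independently; the number $N$ of choices
is small. Put $s=a_i$ and complete the label using the node $(a_1,\dots,a_{i-1})$. That is, $b$ is
its $s$-th coin, $(b,p(z))=\dig(W_s,z)$ for $z\in J$, and the assignment is restricted from that of
the node. \Drawer presents these $T$ vertices in increasing order of addresses, followed by the
rest of $G$. We count only the colors of the first $T$ vertices, and may assume that they lie
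in $[T]$.

No two of these vertices conflict, so an edge depends only on the two addresses and on the report
of the earlier vertex. That report uses only the coins of its own slot and of earlier slots of its
node, and it affects only edges to later slots. We may therefore draw $(i,J)$ just after the vertex
is colored, and the coin of a slot just after the pair $(i,J)$ of its last address.

Fix a color $c$, a slot of a node $x$, and an address $a'$ in a later slot of $x$. A presented
vertex with address $a$ in the first slot is \emph{eligible} if it has color $c$ and
$\Phi(a,a')=(\mathsf P,1,1)$. It is \emph{aimed} at $a'$ if, in addition, its node is $x$ and its
set $J$ is $J(a,a')$. Let $L=\lceil4\ln T\rceil$, and consider two kinds of failure.
\begin{compactenum}
\item The slot has at least $NL$ eligible vertices and no aimed one. Each eligible vertex becomes
aimed with conditional probability $1/N$, so this has probability at most $e^{-L}$.
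\item At least $tL$ slots of $x$ contain a vertex aimed at $a'$, but no such vertex is adjacent to
the vertex with address $a'$. The coin of each of these slots creates such an edge with conditional
probability at least $1/t$, so this also has probability at most $e^{-L}$.
\end{compactenum}
There are at most $2T$ slots and $T$ nodes. With probability at least $1-3T^3e^{-L}\ge1/2$, no
failure occurs for any choice of the color, slot, node and address. Assume this from now on.

Call a slot \emph{big} if it has at least $K^2NL$ vertices of color $c$. Suppose that a node has
more than $tL$ big slots. By Observation~\ref{o:many}, for each big slot fewer than $K$ addresses in
later slots have fewer than $NL$ eligible vertices in it. So the last big slot contains a vertex of
color $c$ that has $NL$ eligible vertices in every earlier big slot. As there is no failure, this
vertex has a neighbor of color $c$, which is impossible.

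Thus each node has at most $tL$ big slots. A slot of level $r$ is a single address and is not big.
So every vertex of color $c$ lies in a slot that is not big, while all slots properly containing it
are big. There are at most $Kr(tL)^r\le K^2$ such slots. Each color is therefore used at most
$K^4NL$ times. Since $2K^4NL$ is small, \Painter uses at least $T/q$ colors in expectation.
\end{proof}

\section{Recognizing vertices without precoloring}\label{sec:recognize}

In the rest of the paper \Drawer presents the vertices of $G$ in an arbitrary order. The words
\emph{earlier} and \emph{later} now refer to this order. An \emph{embedding at time $v$} is an
isomorphism from the graph presented so far, including $v$, onto an induced subgraph of $G$.
\Painter can list all embeddings, but does not know which one is the identity.

\boldsection{Intuition.}
Because of the hash function, an embedding cannot move a dense part of the graph. It can still move
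single vertices, so \Painter has to guess addresses and will sometimes be wrong. We show that
\Painter can split the vertices into a few layers inside which wrong guesses do little harm.

\subsection{Bicliques}

A \emph{link} is a pair of vertices with distinct addresses that conflict, or of which one points
to the other. Every edge is a link.

\begin{definition}
A \emph{biclique of size $d$} is a pair $(A,B)$ of sets of $d$ vertices each, called its
\emph{sides}, such that
\begin{compactitem}
\item every vertex of $A$ is earlier than every vertex of $B$;
\item on each side all vertices have the same label;
\item all addresses on one side are smaller than all addresses on the other; and
\item all pairs in $A\times B$ conflict, or every vertex of one side points to every vertex of the
other.
\end{compactitem}
\end{definition}

Note that a biclique consists of links, which need not be edges.

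\begin{lemma}\label{l:dense}
For every small $d\ge2$ there is a small $D(d)\ge d$ with the following property. Let $X$ and $Y$
be sets of vertices, not necessarily disjoint. If more than $D(d)(|X|+|Y|)$ links join a vertex of
$X$ to a later vertex of $Y$, then there is a biclique $(A,B)$ of size $d$ with $A\subseteq X$ and
$B\subseteq Y$.
\end{lemma}

\begin{proof}
Write the arrival times in binary, all with the same length. The \emph{signature} of a link, taken
from its earlier to its later end, consists of the two labels, the first coordinate in which the
addresses $a,a'$ differ, their entries in that coordinate, the set $J=J(a,a')$, and the first bit
position in which the arrival times differ. The number of signatures is small. Put $d'=d(Z+1)$ and
let $D(d)$ be $(d'Z)^t$ times the number of signatures.

Keep the links with the most frequent signature. Group them by the common prefix of the two
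addresses, the common prefix of the two arrival times, and the set $I=\{(z,f_z(a)):z\in J\}$.
Either end of a link determines its group. So some group has more than $(d'Z)^t(|X'|+|Y'|)$ links,
where $X'$ and $Y'$ are the sets of its earlier and later ends. Every pair in $X'\times Y'$ with
$J(a,a')=J$ has the same signature, and the signature determines conflicting and pointing. It
remains to find $d$ vertices on each side with $J(a,a')=J$ for all pairs.

Represent a vertex with address $a$ by the set $S_a=\{(z,f_z(a)): z\text{ a type}\}$ of size $Z$.
All these sets contain $I$, and any two of them share fewer than $t$ elements. A \emph{sunflower}
is a family of sets that are pairwise disjoint outside a common \emph{kernel}. As in the argument
of Erd\H{o}s and Rado~\cite{ER}, any family of more than $(d'Z)^t$ of our sets contains a sunflower
with $d'$ members. Indeed, start with the empty kernel and take a maximal subfamily that is pairwise
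disjoint outside the kernel. If it has fewer than $d'$ members, some element of its union outside
the kernel lies in at least a $1/(d'Z)$ fraction of the sets. Keep those sets and add the element
to the kernel. This cannot happen $t$ times, as two sets would remain.

Remove sunflowers with $d'$ members from $X'$ and from $Y'$ until at most $(d'Z)^t$ vertices remain
on each side. The remaining vertices do not cover all links of the group. So some link joins two
of the sunflowers, and then their kernels $C,C'$ satisfy $C\cap C'=I$. Choose $d$ members of the
first sunflower that avoid $C'\setminus C$; at most $Z$ members fail to do so. Then choose $d$
members of the second that, outside $C'$, avoid the $d$ sets just chosen; at most $dZ$ fail. All
chosen pairs satisfy $S_a\cap S_{a'}=C\cap C'=I$, as required.
\end{proof}

The addresses in a biclique are distinct, and there is a value $\nu$ such that every pair from the
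two sides with $\Phi(a,a')=\nu$ is an edge. Thus Lemma~\ref{l:hash} gives the following.

\begin{observation}\label{o:move}
Take a biclique of size $K$ and assign an address $\bar u$ to each of its vertices $u$, injectively
on each side. If all vertices of some side are assigned an address other than their own, then
there is an edge $uv$ between the sides with $\Phi(\bar u,\bar v)=0$.
\end{observation}

\begin{lemma}\label{l:rigid}
Let $S$ and $S'$ be the sides, in either order, of a biclique of size at least $HK^2$. Consider the
embeddings that are defined on all of $S$ and on at least $HK$ vertices of $S'$.
\begin{compactenum}[(a)]
\item Each of them changes the addresses of fewer than $HK$ vertices of $S$.
\item All but at most $K^2$ vertices $v\in S'$ have the following property. If such an embedding is
defined on $v$ and keeps its address, then it keeps the label of $v$ if the sides conflict, and it
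keeps the report of $v$ if $S'$ points to $S$.
\end{compactenum}
\end{lemma}

\begin{proof}
(a) At most $H$ vertices of $G$ share an address. If the claim fails, we can choose $K$ vertices of
$S$ whose addresses change and $K$ vertices of $S'$, so that on each side the images have distinct
addresses. By Observation~\ref{o:move}, the embedding maps an edge to a non-edge.

(b) We have $|\V|\le K$. By Observation~\ref{o:many}, for all but at most $K^2$ vertices $v\in S'$,
every value of $\Phi$ occurs between $v$ and at least $HK$ vertices of $S$. Fix such a $v$ and an
embedding that keeps its address. By (a), every value occurs between $v$ and a vertex $u\in S$
whose address is kept as well.

If the sides conflict, use the value $(\mathsf C,j,c)$, where $c$ is the $j$-th bit of their pair of
labels. Then $uv$ is an edge. Its image is an edge with the same addresses, so the pair of image
labels also has $j$-th bit $c$. This holds for every $j$, so the label of $v$ is kept. If $S'$
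points to $S$, then $v$ has the smaller address, and we argue in the same way with the values
$(\mathsf P,j,c)$ and the report of $v$.
\end{proof}

\subsection{Guesses and layers}

Put $d_1=HK^3$, $D=D(d_1)$ and $\Theta=5D$. \Painter gives each vertex $v$ a guessed address $g(v)$
and a layer. An edge $uv$ is \emph{bad} if $\Phi(g(u),g(v))=0$. Members of a layer collect marks,
and a member with at least $\Theta$ marks is a \emph{suspect}.

\algobox{
\textbf{Algorithm \textsc{Locate}:} When a vertex $v$ arrives:
\begin{compactenum}
\item Among the addresses given to $v$ by embeddings at time $v$, let $g(v)$ be one that has been
guessed least often so far.
\item For $j=1,2,\dots$, \emph{offer} $v$ to layer $j$ as follows, until it joins a layer.
\begin{compactenum}
\item If $v$ has fewer than $\Theta$ neighbors among the suspects of layer $j$, it joins layer $j$.
\item Whether or not it joins, add a mark to each earlier member of layer $j$ that has a bad edge
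to $v$.
\end{compactenum}
\end{compactenum}
}

A vertex is \emph{correct} if $g(v)$ is its address, and \emph{wrong} otherwise. Every bad edge has
a wrong end. The first step is the greedy load balancing rule of Azar, Naor and Rom~\cite{ANR}; we
include its short analysis.

\begin{observation}\label{o:load}
No address is guessed more than $HK$ times.
\end{observation}

\begin{proof}
Let $N_j$ be the number of vertices whose guess had already been used at least $j$ times. Let $A_j$
be the set of addresses that are eventually guessed at least $j$ times. The true address is always
a candidate, so $N_j\le H|A_j|$. For $j\ge2H$ we also have $N_{j-2H}\ge2H|A_j|$. Hence
$N_j\le N_{j-2H}/2$, and no address is guessed more than $2H(\log n+1)\le HK$ times.
\end{proof}

\begin{lemma}\label{l:wrong}
If $X$ is any set of vertices and $Y$ is a set of wrong vertices, then at most $D(|X|+|Y|)$ links
join a vertex of $X$ to a later vertex of $Y$.
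\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{l:dense} gives a biclique $(A,B)$ of size $d_1$ in which all of $B$ is wrong.
Skip the $HK$ earliest vertices of $B$. By Observation~\ref{o:load}, we can choose $K$ of the others
with distinct guesses. For each chosen $v$, take an embedding $\psi_v$ at time $v$ that gives $v$
the address $g(v)$. By Lemma~\ref{l:rigid}(a), there are $K$ vertices of $A$ whose addresses are
kept by all these embeddings. Apply Observation~\ref{o:move} with the true addresses on these
vertices and the guesses on the chosen vertices of $B$. We get an edge $uv$ that $\psi_v$ maps to a
non-edge, a contradiction.
\end{proof}

\begin{lemma}\label{l:layers}
There are at most $\log n+2$ layers, and every subset $S$ of a layer spans at most $2\Theta|S|$ bad
edges.
\end{lemma}

\begin{proof}
Let $U_j$ be the set of wrong vertices ever offered to layer $j$, and let $S_j$ be the set of
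correct vertices that become suspects of layer $j$. Each vertex of $S_j$ has at least $\Theta$ later
neighbors in $U_j$. By Lemma~\ref{l:wrong}, $\Theta|S_j|\le D(|S_j|+|U_j|)$, so $|S_j|\le|U_j|/4$.
Layer $j$ thus has at most $5|U_j|/4$ suspects. Each vertex of $U_{j+1}$ has at least $\Theta$
earlier neighbors among them, and the same lemma gives $|U_{j+1}|\le5|U_j|/16$. So $U_j$ is empty
for some $j\le\log n+2$. This layer has no suspects and accepts every vertex offered to it.

Consider a bad edge inside a layer. If its earlier end was a suspect when the later end arrived,
charge it to the later end. Otherwise charge it to the earlier end, which receives a mark for it.
Each vertex is charged at most $\Theta$ times in each way.
\end{proof}

\section{Coloring with few colors}\label{sec:painter}

Throughout this section $Q$ is false.

Consider the embeddings at time $v$ that give $v$ the address $g(v)$. If all of them give $v$ the
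same report, we say that $v$ has a \emph{known report}. If all of them give it the same label, $v$
is \emph{solved}. \Painter determines this once, when $v$ arrives. If $v$ is correct, the identity
is among these embeddings, so the report or label found is the true one.

\boldsection{Intuition.}
Solved vertices can be colored as in Observation~\ref{o:offline}. We show that the unsolved
vertices of a node essentially agree with one assignment, and hence with one transcript. \Painter
decodes more and more of this transcript and forecasts its coins. In a slot that has been decoded,
few tests are answered with a coin other than the forecast one. In any other slot, few tests have
been answered at all. So each level rules out only a few palettes, and one palette works for all
levels at once.

\medskip
For the analysis, call a label $h$ \emph{heavy} at a node $x$ if, at the end of the game, at least
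$\Theta$ correct unsolved vertices have node $x$ and label $h$.

\begin{lemma}\label{l:consistent}
For every node $x$ there is an assignment $\alpha_x$ to all variables that extends the assignments
of all labels heavy at $x$.
\end{lemma}

\begin{proof}
Suppose that two heavy labels disagree, and take $\Theta$ correct unsolved vertices with node $x$
for each. There are at least $\Theta^2-\Theta$ links between the two sets. At least
$(\Theta^2-\Theta)/2>2D\Theta$ of them have their earlier end in the same set. Lemma~\ref{l:dense}
gives a biclique $(A,B)$ of size $d_1$, whose sides conflict. By Lemma~\ref{l:rigid}(b), all but at
most $HK+K^2$ vertices of $B$ are solved, a contradiction.
\end{proof}

\Painter can evaluate the following notions for each node $x$ at each time $v$.
\begin{compactitem}
\item A report $\rho$ is \emph{established} at $x$ if every embedding at time $v$ maps at least
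$H\Theta$ unsolved vertices $u$ to vertices with address $g(u)$, node $x$ and report $\rho$.
The tests of $\rho$ are then \emph{claimed} at $x$.
\item A valid history $\omega$ with $s\ge1$ coins is \emph{confirmed} at $x$ if the test
$(s,z,\dig(\omega,z))$ is claimed at $x$ for more than $2Z/K^2$ types $z$.
\item The \emph{current forecast} $F_x$ is $F(\omega)$ for a longest confirmed history $\omega$, or
$(1,\dots,1)$ if there is none. The distinct forecasts of $x$ get \emph{serial numbers}
$1,2,\dots$ in the order of their first appearance.
\item A type $z$ is \emph{forbidden} at $x$ if some test $(s,z,b,p)$ is claimed at $x$ in which $b$
differs from $F_x(s)$, the $s$-th entry of the current forecast.
\end{compactitem}

\begin{lemma}\label{l:forecast}
Each node has at most $\Lambda$ distinct forecasts during the game. At any time, at most $3Z/K$
types are forbidden at it.
\end{lemma}

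\begin{proof}
The identity is an embedding, so every report established at $x$ belongs to a label heavy at $x$.
Hence $\alpha_x$ passes every test ever claimed at $x$. Let $W$ be the transcript given for
$\alpha_x$ by Lemma~\ref{l:tests}(c). For each $s$, call the at most $Z/K^2$ types excluded there
\emph{exceptional}.

Let $\omega$ be a confirmed history with $s$ coins. More than $Z/K^2$ of the types that confirm it
are not exceptional. So $W$ is valid, and $\omega=W_s$ by Lemma~\ref{l:tests}(a). The first
statement now follows from Lemma~\ref{l:protocol}(b).

For the second, it suffices to show that the claimed tests with a given $s$ forbid at most
$3Z/K^2$ types. This is clear unless more than $3Z/K^2$ types occur in these tests. In that case
more than $2Z/K^2$ of them are not exceptional, so $W$ is valid and $W_s$ is confirmed. The longest
confirmed history extends $W_s$, and thus $F_x(s)$ is the $s$-th coin of $W$. Then these tests
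forbid only exceptional types.
\end{proof}

\algobox{
\textbf{Algorithm \textsc{ColorByForecast}:} When a vertex $v$ arrives:
\begin{compactenum}
\item Run \textsc{Locate} and update the forecasts of all nodes. Write $g(v)=(s_1,\dots,s_r)$ and
$x_i=(s_1,\dots,s_{i-1})$.
\item Choose a type $z$ that is not forbidden at any of $x_1,\dots,x_r$. If $v$ has a known report,
also require that $z$ is not in its set $J$.
\item Give $v$ a \emph{tag} that consists of
\begin{compactenum}
\item its layer, and its label if it is solved (a blank otherwise);
\item the type $z$ and the value $f_z(g(v))$;
\item for each $i\in[r]$, the serial number of $F_{x_i}$, the coin $b_i=F_{x_i}(s_i)$ and the digit
$s_i[b_i]$.
\end{compactenum}
\item Color $v$ by \FF among the vertices with the same tag, using separate colors for each tag.
\end{compactenum}
}

Step~2 is possible because $3rZ/K+t<Z$. The coloring is proper by Step~4.

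\begin{lemma}\label{l:tag}
There is no biclique of size $d_2=18\Theta HK^2$ whose vertices all have the same tag.
\end{lemma}

\begin{proof}
Suppose there is one. Keeping half of each side, we get a biclique $(A,B)$ of size $9\Theta HK^2$ in
which each side is entirely correct or entirely wrong. There are three cases.

\emph{Some side is wrong.} By Observation~\ref{o:load}, we can keep $9\Theta K$ vertices with
distinct guesses on each side. They lie in one layer, so by Lemma~\ref{l:layers} a vertex of $A$
has on average at most $4\Theta$ bad edges to $B$. Choose $K$ vertices of $A$ with at most $8\Theta$
such edges each. At least $K$ vertices of $B$ have no bad edge to them. This contradicts
Observation~\ref{o:move}, applied to the guesses.

\emph{Both sides are correct and they conflict.} By Lemma~\ref{l:rigid}(b), some vertex of $B$ is
solved. The tags are equal, so all vertices are solved and have the same label. But vertices with
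the same label do not conflict.

\emph{Both sides are correct and one points to the other.} The vertices of the pointing side have a
common node $x$ and a common report $\rho=(i,s,b,J,p)$. Let $z$ be the type in the tag. The palette
$f_z$ is constant on the biclique, so $z\in J(a,a')=J$ for addresses $a,a'$ from the two sides.
By Step~2, no vertex of the pointing side has a known report, and in particular none is solved.
If $B$ pointed to $A$, Lemma~\ref{l:rigid}(b) would give a vertex of $B$ with a known report. So
$A$ points to $B$.

Let $v$ be the last vertex of $B$, and let $s'$ be the slot of $x$ that contains its address.
Every embedding at time $v$ is defined on $A\cup B$. By both parts of Lemma~\ref{l:rigid}, it keeps
the address and the report of all but at most $HK+K^2$ vertices of $A$. At least $H\Theta$ vertices
remain, so $\rho$ is established at $x$ at time $v$, and the test $(s,z,b,p(z))$ is claimed.
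\Painter chose $z$ for $v$, so $z$ is not forbidden at $x$. Hence $b=F_x(s)$ for the forecast at
time $v$.

Take any $u\in A$. The serial numbers in the tags of $u$ and $v$ agree, so $x$ had the same
forecast at time $u$. The coin $b_i$ in the common tag is therefore $b$, and the digit in the tag
equals both $s[b]$ and $s'[b]$. This contradicts the fact that $u$ points to $v$.
\end{proof}

\begin{lemma}\label{l:false}
If $Q$ is false, then $\chi^O(G)\le q^4$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{l:dense} and~\ref{l:tag}, every set $S$ of vertices with the same tag spans at most
$2D(d_2)|S|$ edges. So \FF uses $O(D(d_2)\log n)$ colors for each tag, which is a small number.
The numbers of layers, labels and types are small too. The value $f_z(g(v))$ has $q$ possibilities,
and part (c) of the tag has at most $(\Lambda tk)^r\le k^{2r}=q^2$. The total number of colors is at
most $q^3$ times a small number, and hence at most $q^4$.
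\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The constants $t$ and $r$ depend only on $\eps$, so $n\le HT$ is polynomial in $m$.
By Lemmas~\ref{l:tests} and~\ref{l:hash}, the graph $G$ can be constructed in deterministic
polynomial time. Recall that $H\le q$ and $q=T^{1/t}\le n^{\eps/4}$.

Observation~\ref{o:offline} gives a proper coloring with at most $q^2\le n^\eps$ colors.
If $Q$ is true, Lemma~\ref{l:true} gives
\[
\chi^R(G)\ge T/q\ge n/q^2\ge n^{1-\eps}.
\]
If $Q$ is false, Lemma~\ref{l:false} gives $\chi^O(G)\le q^4\le n^\eps$.

Finally, run the reduction with $\eps/3$ in place of $\eps$. The two cases then differ by a factor
of at least $n^{1-2\eps/3}$. An approximation of $\chi^O$ or $\chi^R$ within $n^{1-\eps}$ therefore
decides whether $Q$ is true, which is a PSPACE-complete problem.
\end{proof}

\end{document}
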